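\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation Property of Geometric Preduals]{On the Approximation Property of Geometric Preduals of $C^{k,\omega}$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\RR^n$ be closed, and let $G_b^{k,\omega}(S)$ be the closed span of the evaluations at points of $S$ in the dual of $C_b^{k,\omega}(\RR^n)$. A.~Brudnyi proved that $G_b^{k,\omega}(S)$ has the bounded approximation property. His proof rests on the existence of linear extension operators of bounded depth, a deep result on the Whitney problems. We give a short proof that uses no extension theorem: its tools are a partition of unity, Taylor's formula and Auerbach's lemma. The approximation constant we obtain depends only on $k$ and $n$, and for $S=\RR^n$ it equals $1$ for every modulus $\omega$.
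\end{abstract}

\maketitle

\section{Formulation of the Main Result}

\subsection{Geometric Preduals}
Fix integers $k\ge0$ and $n\ge1$. We write $D^\alpha$, $\alpha\in\Z_+^n$, for partial derivatives, $|x|$ for the Euclidean norm of $x\in\RR^n$, and $\cP_k$ for the space of real polynomials on $\RR^n$ of degree at most $k$. Throughout, $\omega:(0,\infty)\to(0,\infty)$ is a function such that
\begin{enumerate}
\item[(i)] both $\omega(t)$ and $t/\omega(t)$ are nondecreasing;
\item[(ii)] $\omega(t)\to0$ as $t\to0^+$.
\end{enumerate}
For $u:\RR^n\to\RR$ and $f\in C^k(\RR^n)$ put
\[
|u|_\omega:=\sup_{x\ne y}\frac{|u(x)-u(y)|}{\omega(|x-y|)},\qquad
|f|_{k,\omega}:=\max_{|\alpha|=k}|D^\alpha f|_\omega .
\]
The Banach space $C_b^{k,\omega}(\RR^n)$ consists of those $f\in C^k(\RR^n)$ for which
\[
\|f\|:=\max\Bigl\{\max_{|\alpha|\le k}\|D^\alpha f\|_\infty,\ |f|_{k,\omega}\Bigr\}<\infty .
\]

\begin{Def}
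For $S\subset\RR^n$ let $M(S)$ be the linear span of the evaluations $\delta_x:f\mapsto f(x)$, $x\in S$, with the norm
\[
\|\mu\|:=\sup\{|\mu(f)|:\|f\|\le1\}.
\]
For closed $S$, the \emph{geometric predual} $G_b^{k,\omega}(S)$ is the closure of $M(S)$ in $\bigl(C_b^{k,\omega}(\RR^n)\bigr)^*$.
\end{Def}

The $\delta_x$ are linearly independent, so elements of $M(S)$ are finitely supported measures on $S$. They act on arbitrary functions, and can be multiplied by them: $(\theta\mu)(f):=\mu(\theta f)$.

\begin{Rem}
The name reflects the fact that the dual of $G_b^{k,\omega}(S)$ is the trace space $C_b^{k,\omega}(S):=C_b^{k,\omega}(\RR^n)|_S$ with its quotient norm \cite[Th.\,1.2]{B}. We do not need this, but the standard argument is brief. By the Arzel\`a--Ascoli theorem the ball $B=\{f:\|f\|\le1\}$ is compact for pointwise convergence. Hence $B|_S$ is the closed unit ball of $C_b^{k,\omega}(S)$ and is a compact, convex, symmetric subset of $\RR^S$. The dual of $\RR^S$ is $M(S)$. So by the bipolar theorem $h\in B|_S$ if and only if $|\mu(h)|\le\|\mu\|$ for all $\mu\in M(S)$.
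\end{Rem}

\subsection{Approximation Property}
Let $\lambda\ge1$. A Banach space has the \emph{$\lambda$-approximation property} if its identity operator can be approximated, uniformly on each compact set, by finite rank operators of norm at most $\lambda$. For $\lambda=1$ this is called the \emph{metric approximation property}.

A.~Brudnyi \cite[Th.\,1.8]{B} proved that all the spaces $G_b^{k,\omega}(S)$ have the $\lambda$-approximation property for some $\lambda$. With $\lambda_k:=1+C(k,n)\lim_{t\to\infty}1/\omega(t)$, his constants are
\begin{equation}\label{old}
\lambda_k\ \text{ for } S=\RR^n,\qquad
C'(n)\,\lambda_1\ \text{ for } k\le1,\qquad
C''(k,n)\,\frac{\lambda_k}{\omega(1)}\ \text{ for } k\ge2 .
\end{equation}
He treats $S=\RR^n$ by periodization and Jackson's theorem. He then projects $G_b^{k,\omega}(\RR^n)$ onto $G_b^{k,\omega}(S)$ by means of a linear extension operator of bounded depth. Such operators are due to Glaeser \cite{Gl} for $k=0$, to Yu.~Brudnyi and Shvartsman \cite{BS} for $k=1$, and to Luli \cite{Lu}, building on the work of Fefferman \cite{F}, for all $k$. For $k\ge2$ their construction is by far the hardest part of the argument.

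We prove the following form of Brudnyi's theorem without any extension theorem.

\begin{Th}\label{main}
Let $\omega$ satisfy {\rm(i)} and {\rm(ii)}.
\begin{enumerate}
\item The space $G_b^{k,\omega}(\RR^n)$ has the metric approximation property.
\item For every nonempty closed $S\subset\RR^n$, the space $G_b^{k,\omega}(S)$ has the $\lambda$-approximation property, where $\lambda$ depends only on $k$ and $n$.
\end{enumerate}
\end{Th}

\begin{Rem}
Since $\lambda_k\ge1$, Theorem \ref{main} gives all the bounds \eqref{old}. In the last of them $\omega(1)$ has to be read as $\min\{1,\omega(1)\}$, since otherwise that constant is less than $1$ for $\omega(t)=At$ with $A$ large. For bounded $\omega$, part (1) answers the question raised in \cite{B} after Theorem 1.8. We do not reprove that $G_b^{k,\omega}(S)$ is complemented in $G_b^{k,\omega}(\RR^n)$; our proof makes that fact unnecessary.
\end{Rem}

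The idea for part (2) is to cut a measure on $S$ into pieces supported in small cubes, and to replace each piece by a measure on $S$ with the same moments of order at most $k$. Since there are only $\dim\cP_k$ moments, Auerbach's lemma provides a replacement that is linear and has controlled norm, whatever the geometry of $S$.

Several ingredients are classical. Gluing local polynomial approximations by a partition of unity goes back to Whitney \cite{W}. Truncation and smoothing, used in part (1), appear in \cite{B} and, for Lipschitz-free spaces, in the work of Godefroy and Kalton \cite{GK}. The Lipschitz-free analogue of part (2) was proved by Lancien and Perneck\'a \cite{LP} using extension operators, and Godefroy \cite{Go} showed that for free spaces over compact metric spaces approximate extension is all that is needed. Roginskaya and Wojciechowski \cite{RW} used nearly optimal local choices to prove the bounded approximation property of Sobolev spaces on irregular planar domains.

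\section{Proof of Theorem \ref{main}}
The auxiliary facts are in Sections 2.1--2.3. After that, the two parts of the theorem are proved independently of each other. The letter $C$ denotes constants that depend only on $k$ and $n$ and may change from line to line.

\subsection{Two Elementary Formulas}
Condition (i) gives $\omega(s)\min\{1,t/s\}\le\omega(t)$ for all $s,t>0$. Hence, for $u\in C^1(\RR^n)$ and any $s>0$,
\begin{equation}\label{interp}
|u|_\omega\le\frac{2\|u\|_\infty+s\|\nabla u\|_\infty}{\omega(s)} .
\end{equation}
For $\rho\in C^\infty(\RR^n)$, $f\in C^k(\RR^n)$ and $|\alpha|\le k$ we write the Leibniz rule as
\begin{equation}\label{leib}
D^\alpha(\rho f)=\rho\,D^\alpha f+R_\alpha,\qquad
R_\alpha:=\sum_{0\ne\beta\le\alpha}\binom{\alpha}{\beta}D^\beta\rho\cdot D^{\alpha-\beta}f .
\end{equation}
Only derivatives of $f$ of order less than $k$ occur in $R_\alpha$, so $R_\alpha\in C^1(\RR^n)$.

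\subsection{Reduction to Bounded Sets}
Fix $a\in S$ and a compactly supported $C^\infty$ function $\rho:\RR^n\to[0,1]$ equal to $1$ on the unit ball. For $\ell\ge1$ put $\rho_\ell(x):=\rho(x/\ell)$ and define a linear map $K_\ell:M(S)\to M(S)$ by
\[
K_\ell\delta_x:=\rho_\ell(x)\,\delta_x+(1-\rho_\ell(x))\,\delta_a .
\]

\begin{Lm}\label{cut}
$\limsup_{\ell\to\infty}\|K_\ell\|\le1$.
\end{Lm}

\begin{proof}
Let $\|f\|\le1$ and $g:=f-f(a)$. Then $(K_\ell\mu)(f)=\mu(F)$, where
\[
F:=\rho_\ell f+(1-\rho_\ell)f(a)=f(a)+\rho_\ell g,
\]
so we have to estimate $\|F\|$. Clearly $|F|\le1$. The remainders in \eqref{leib} for the product $\rho_\ell g$ satisfy $\|R_\alpha\|_\infty+\|\nabla R_\alpha\|_\infty\le C/\ell$. Therefore $\|D^\alpha F\|_\infty\le1+C/\ell$ for $|\alpha|\le k$, and $|R_\alpha|_\omega\le C/(\ell\,\omega(1))$ by \eqref{interp}. It remains to estimate $|\rho_\ell u|_\omega$ for $u:=D^\alpha g$, $|\alpha|=k$.

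We have $|u|\le2$ and $|u|_\omega\le1$. Also $\inf|u|=0$: if $k=0$ then $u(a)=0$, and if $k\ge1$ then $u$ is a partial derivative of a bounded function. Thus $|u|\le\min\{2,\sup\omega\}$. Given $\eps>0$, we can therefore choose $s$, depending only on $\omega$ and $\eps$, so that $|u|\le(1+\eps)\omega(s)$. If $t:=|x-y|>0$ and $\rho_\ell(x)\ge\rho_\ell(y)$, then
\[
|\rho_\ell(x)u(x)-\rho_\ell(y)u(y)|\le\rho_\ell(y)\,\omega(t)+\bigl(\rho_\ell(x)-\rho_\ell(y)\bigr)(1+\eps)\,\omega(s).
\]
For $t\ge s$ the right-hand side is at most $(1+\eps)\omega(t)$. For $t\le s$ it is at most $\bigl(1+C(1+\eps)s/\ell\bigr)\omega(t)$, because $\rho_\ell(x)-\rho_\ell(y)\le Ct/\ell$ and $t\,\omega(s)\le s\,\omega(t)$. Hence $\limsup_\ell\|K_\ell\|\le1+\eps$ for every $\eps>0$.
\end{proof}

\begin{Cor}\label{crit}
Let $\lambda\ge1$, and suppose that linear maps $T_j:M(S)\to M(S)$, $j\in\N$, satisfy the following conditions:
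\begin{enumerate}
\item[(a)] $\limsup_j\|T_j\|\le\lambda$;
\item[(b)] $T_j\delta_x\to\delta_x$ for every $x\in S$;
\item[(c)] each $T_j$ has finite rank on $M(S')$ for every bounded $S'\subset S$.
\end{enumerate}
Then $G_b^{k,\omega}(S)$ has the $\lambda$-approximation property.
\end{Cor}

\begin{proof}
The range of $K_j$ consists of measures on a bounded subset of $S$, so $L_j:=T_jK_j$ has finite rank. By Lemma \ref{cut}, $\limsup_j\|L_j\|\le\lambda$. Since $K_j\delta_x=\delta_x$ for $j\ge|x|$, we have $L_j\mu\to\mu$ for all $\mu\in M(S)$. For large $j$, extend $L_j$ to $G_b^{k,\omega}(S)$ by continuity and multiply it by $\lambda/\max\{\lambda,\|L_j\|\}$, a factor tending to $1$. The resulting finite rank operators have norm at most $\lambda$ and converge to the identity on a dense subspace, hence uniformly on compact sets.
\end{proof}

\subsection{Auerbach's Lemma}
We use the following form of this classical fact (cf.\ \cite[Prop.\,1.c.3]{LT}), with its usual proof.

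\begin{Lm}\label{auer}
Let $N$ be a closed subspace of finite codimension $m$ in a normed space $E$. Then there is a linear map $\Pi:E\to E$ of rank $m$ such that $\|\Pi\|\le2m$ and $\mu-\Pi\mu\in N$ for all $\mu\in E$.
\end{Lm}

\begin{proof}
If $m=0$, take $\Pi=0$. Otherwise regard a determinant on $E/N$ as an $m$-linear form $\Delta$ on $E$. It is bounded because $N$ is closed. Choose $\nu_1,\dots,\nu_m$ in the unit ball of $E$ so that $|\Delta(\nu_1,\dots,\nu_m)|$ is at least half of its supremum over all such choices. Then the $\nu_i$ form a basis modulo $N$. Writing $\mu\equiv\sum_ic_i(\mu)\nu_i$ modulo $N$, we get $|c_i(\mu)|\le2\|\mu\|$ from Cramer's rule. Put $\Pi\mu:=\sum_ic_i(\mu)\nu_i$.
\end{proof}

\subsection{Proof of Theorem \ref{main}\,(1)}
Fix $j\in\N$ and a $C^\infty$ function $\phi\ge0$ with integral $1$, supported in $\{|x|\le1/j\}$. For $\|f\|\le1$ and $h>0$ put
\[
U_hf(x):=h^n\sum_{y\in h\Z^n}\phi(x-y)f(y).
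\]
Then $D^\beta U_hf(x)$ is a Riemann sum for the integral $D^\beta(\phi*f)(x)=\int D^\beta\phi(x-y)f(y)\,dy$. The functions $f$ with $\|f\|\le1$ are uniformly bounded and uniformly equicontinuous. Hence so are the integrands for $|\beta|\le k+1$, and each of them is supported in a ball of radius $1$. Thus the sums converge as $h\to0$, uniformly in $x$, $f$ and $|\beta|\le k+1$. By \eqref{interp} with $s=1$, we can fix $h$ so that
\[
\|U_hf-\phi*f\|\le1/j\quad\text{whenever }\|f\|\le1 .
\]
Define $T_j\delta_x:=h^n\sum_{y\in h\Z^n}\phi(x-y)\,\delta_y$, so that $(T_j\mu)(f)=\mu(U_hf)$. As $\phi*f$ is an average of translates of $f$, we have $\|\phi*f\|\le\|f\|$, and so $\|T_j\|\le1+1/j$. By equicontinuity,
\[
\|T_j\delta_x-\delta_x\|\le\frac1j+\sup_{\|f\|\le1}|(\phi*f)(x)-f(x)|\longrightarrow0\qquad(j\to\infty).
\]
Finally, only finitely many $\delta_y$ occur in $T_j\delta_x$ as $x$ ranges over a bounded set. Corollary \ref{crit} with $\lambda=1$ now gives part (1). \qed

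\subsection{Proof of Theorem \ref{main}\,(2)}
Fix a $C^\infty$ function $\theta\ge0$, supported in $(-1,1)^n$, such that $\sum_{z\in\Z^n}\theta(\cdot-z)=1$. Let $0<r\le1$ be so small that $\omega(r)\le1$. For $z\in\Z^n$ put
\[
\theta_z(x):=\theta(x/r-z),\qquad Q_z:=rz+[-r,r]^n .
\]
Then $\sum_z\theta_z=1$, each point lies in the support of at most $2^n$ of the $\theta_z$, and $|D^\beta\theta_z|\le Cr^{-|\beta|}$ for $|\beta|\le k+1$.

We measure functions $f\in C^k(\RR^n)$ at the scale of $Q_z$ by
\[
\|f\|_z:=\max\Bigl\{\max_{|\alpha|\le k}\,\sup_{Q_z}\frac{|D^\alpha f|}{r^{k-|\alpha|}\omega(r)},\ |f|_{k,\omega}\Bigr\}.
\]
Let $E_z$ be the space $M(S\cap Q_z)$ with the dual norm $\|\mu\|_z:=\sup\{|\mu(f)|:\|f\|_z\le1\}$. This is a norm, since $\|f\|_z<\infty$ for smooth compactly supported $f$ and
\begin{equation}\label{delta}
\|\delta_x\|_z\le r^k\omega(r)\qquad(x\in S\cap Q_z).
\end{equation}
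Let $N_z\subset E_z$ be the subspace of measures that vanish on $\cP_k$. Its codimension is at most $d:=\dim\cP_k$, and it is closed because $\|p\|_z<\infty$ for all $p\in\cP_k$.

\begin{Lm}\label{taylor}
If $\mu\in N_z$, then $\|\mu\|\le C\|\mu\|_z$.
\end{Lm}

\begin{proof}
Let $\|f\|\le1$, and let $p\in\cP_k$ be the Taylor polynomial of $f$ at the center of $Q_z$. Then $|f-p|_{k,\omega}=|f|_{k,\omega}\le1$. On $Q_z$ the derivatives of $f-p$ of order $k$ are bounded by $\omega(\sqrt n\,r)\le\sqrt n\,\omega(r)$. Integrating along segments from the center, we get $|D^\alpha(f-p)|\le Cr^{k-|\alpha|}\omega(r)$ on $Q_z$ for all $|\alpha|\le k$. Thus $\|f-p\|_z\le C$, and $|\mu(f)|=|\mu(f-p)|\le C\|\mu\|_z$.
\end{proof}

\begin{Lm}\label{glue}
If $\mu\in M(S)$, then $\sum_z\|\theta_z\mu\|_z\le C\|\mu\|$.
\end{Lm}

\begin{proof}
We first show that $\|f\|_z\le1$ implies $\|\theta_zf\|\le C$. By the Leibniz rule,
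\[
|D^\alpha(\theta_zf)|\le Cr^{k-|\alpha|}\omega(r)\le C\qquad(|\alpha|\le k).
\]
Now let $|\alpha|=k$ and $u:=D^\alpha f$. The remainder in \eqref{leib} for the product $\theta_zf$ satisfies $\|R_\alpha\|_\infty+r\|\nabla R_\alpha\|_\infty\le C\omega(r)$. So \eqref{interp} with $s=r$ gives $|R_\alpha|_\omega\le C$, and it also gives $|\theta_z|_\omega\le C/\omega(r)$. For $x\in Q_z$ and any $y\ne x$ we have $|u(x)|\le\omega(r)$, whence
\[
|\theta_z(x)u(x)-\theta_z(y)u(y)|\le|\theta_z(x)-\theta_z(y)|\,\omega(r)+|u(x)-u(y)|\le C\omega(|x-y|).
\]
As $\theta_zu$ vanishes outside $Q_z$, this shows that $|\theta_zu|_\omega\le C$. Hence $\|\theta_zf\|\le C$.

For each of the finitely many $z$ with $\theta_z\mu\ne0$, take any $f_z$ with $\|f_z\|_z\le1$. The norm $\|\cdot\|$ is a supremum of expressions involving at most two points, and two points meet the supports of at most $2^{n+1}$ of the $\theta_z$. Therefore $\|\sum_z\theta_zf_z\|\le2^{n+1}\max_z\|\theta_zf_z\|\le C$, and
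\[
\sum_z(\theta_z\mu)(f_z)=\mu\Bigl(\sum_z\theta_zf_z\Bigr)\le C\|\mu\| .
\]
Taking the supremum over each $f_z$ separately proves the lemma.
\end{proof}

Let $\Pi_z:E_z\to E_z$ be the map given by Lemma \ref{auer} for the subspace $N_z$. Define $T^{(r)}:M(S)\to M(S)$ by
\[
T^{(r)}\mu:=\sum_z\Pi_z(\theta_z\mu).
\]
A bounded set meets only finitely many $Q_z$, so $T^{(r)}$ has finite rank on $M(S')$ for bounded $S'\subset S$. We have $\mu=\sum_z\theta_z\mu$ and $\theta_z\mu-\Pi_z(\theta_z\mu)\in N_z$. Lemma \ref{taylor} therefore yields
\begin{equation}\label{key}
\|\mu-T^{(r)}\mu\|\le C\sum_z\|\theta_z\mu-\Pi_z(\theta_z\mu)\|_z\le C(1+2d)\sum_z\|\theta_z\mu\|_z .
\end{equation}
By \eqref{key} and Lemma \ref{glue}, $\|T^{(r)}\|\le\lambda$ for some $\lambda\ge1$ depending only on $k$ and $n$. By \eqref{key} and \eqref{delta}, for $x\in S$,
\[
\|\delta_x-T^{(r)}\delta_x\|\le C\sum_z\theta_z(x)\,r^k\omega(r)=Cr^k\omega(r)\longrightarrow0\qquad(r\to0).
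\]
Thus Corollary \ref{crit} applies to $T_j:=T^{(r_j)}$ for any sequence of admissible $r_j\to0$. This proves part (2), and with it Theorem \ref{main}. \qed

\end{document}
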